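\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\e}{{\mathrm{e}}}
\newcommand{\dd}{\,{\mathrm{d}}}

\title{\LARGE \bf Which systems can be synchronized under
time-dependent directed coupling?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine which linear systems can be synchronized when each of them
measures only a weighted sum of output differences, and the unknown,
time-dependent weights satisfy the connectivity condition of Moreau's
consensus theorem. Three conditions are necessary and sufficient:
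stabilizability, absence of exponentially unstable modes, and injectivity
of the output map on the span of the undamped eigenvectors. If they hold,
one explicit linear protocol succeeds on all such networks, without
communication and without knowledge of the network. If one of them fails,
no deterministic protocol succeeds, even if it is nonlinear and is given
the size and the connectivity bounds of the network.
We also determine when consensus is reached with no controller at all.
A nonlinear integrator with fading memory must obey a maximum principle,
and a multivariable linear system must be a cascade of monotone scalar
systems.
\end{abstract}

\section{INTRODUCTION}

A group of identical systems is to be brought onto a common trajectory.
Each system senses a single signal, a weighted sum of the differences
between the other outputs and its own. The weights are unknown, change with
time and need not be symmetric. We characterize the linear systems for
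which a connectivity assumption is enough to accomplish this task.

For integrators the answer is classical~\cite{JLM,LBF,Mo}.
Moreau~\cite{Mo} proved that they reach consensus if the weights are bounded
and if, over every time window of some fixed length, one node is connected
to all the others. He closed his paper by asking for which other systems
such a weak condition suffices, and he pointed to monotone systems as a
possible direction. The question arises as soon as the systems are vehicles
with inertia, oscillators, or devices with internal dynamics.

Many partial answers are known. Scardovi and Sepulchre~\cite{SS} keep
Moreau's condition and treat all stabilizable and detectable systems without
exponentially unstable modes. Their controllers, however, measure the
absolute output of their own system and communicate internal states to each
other. Results that use relative measurements alone restrict the network or
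the dynamics. The graph is fixed in~\cite{SSB}, switches fast
in~\cite{KSBS}, and is connected at every instant in~\cite{YGS}.
Neutrally stable systems on undirected graphs are treated in~\cite{SH}.
For jointly connected digraphs, \cite{QMYW} imposes an additional condition
linking the dynamics to the graphs. Some exponentially unstable systems are
covered by~\cite{CLH}, while \cite[Section~6]{SS} gives examples in which a
particular static coupling fails. To our knowledge, a necessary and
sufficient condition has not been given.

Our main result, Theorem~\ref{t:main}, provides one. It contains a
requirement that is absent for fixed graphs: every nonzero bounded free
motion must be visible in the output \emph{at every instant}.
Thus chains of integrators can be synchronized from relative positions alone,
whereas harmonic oscillators cannot. The necessity part applies to all
deterministic causal protocols. Its proof also shows that the exponential
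convergence in Moreau's theorem cannot be made faster than exponential by
any such protocol.

We then take Moreau's question literally, and ask which systems reach
consensus when the measured signal is fed directly to their input.
Theorems~\ref{t:memory} and~\ref{t:direct} answer this for nonlinear
integrators with memory and for multivariable linear systems. In the linear
case, monotonicity is the only mechanism there is, up to cascades.

Section~\ref{s:model} sets up the problem. Section~\ref{s:main} states the
main theorem and proves it, except for a rate bound that is the subject of
Section~\ref{s:rate}. Section~\ref{s:direct} deals with direct coupling.

\section{MODEL}
\label{s:model}

There are $n\geq2$ systems
\begin{equation}\label{e:agent}
\dot x_k=Ax_k+Bu_k,\qquad y_k=Cx_k,\qquad x_k\in\R^d,\quad y_k\in\R^p,
\end{equation}
and the only information available to system~$k$ is
\begin{equation}\label{e:z}
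z_k(t)=\sum_{l\neq k}\gamma_{kl}(t)\bigl(y_l(t)-y_k(t)\bigr).
\end{equation}
Disagreement within a tuple of vectors is measured by
$V(v)=\max_{k,l}|v_k-v_l|$. A prime denotes transposition.

\subsection{Networks and protocols}

\begin{definition}
The \emph{class} $\cN(n,\delta,T,b)$, with $\delta,T,b>0$, consists of the
families of measurable weights $\gamma_{kl}:[0,\infty)\to[0,b]$ with the
following property. There is a node~$o$, the \emph{root}, such that for
every $t\geq0$ all nodes can be reached from~$o$ along arcs $l\to k$
satisfying $\int_t^{t+T}\gamma_{kl}>\delta$. A network is \emph{admissible}
if it belongs to some class.
\end{definition}

This is the hypothesis of~\cite[Theorem~1]{Mo}, with measurability in place
of piecewise continuity; see Remark~\ref{r:cont}.

\begin{definition}
A \emph{protocol} assigns to each $k$ a causal map $z_k\mapsto u_k$ from
locally bounded measurable signals to locally integrable signals. It is
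\emph{well posed} for a network if, from every initial state, the closed
loop has exactly one solution on each interval $[0,t]$. It
\emph{synchronizes} the network if it is well posed and $V(x(t))\to0$ from
every initial state. It synchronizes a class if it synchronizes all its
members.
\end{definition}

The maps may be nonlinear, discontinuous or time-dependent. They may have
unlimited memory and may differ from one system to another.

\subsection{A contraction estimate}

We need a version of Moreau's estimate that is uniform over a class and over
small gains. As in~\cite{Mo}, the proof enlarges, one node at a time, the set
that has felt the root. The delay~$h$ is used in Section~\ref{s:direct}.

\begin{lemma}\label{l:spread}
Take a network in $\cN(n,\delta,T,b)$, and let $0<\varepsilon\leq1$, $L>0$
and $h,s\geq0$. Suppose that $g_1,\dots,g_n$ are non-negative on
$[s-h,\infty)$, and that on $[s,\infty)$ they are locally absolutely
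continuous with
\[
\dot g_k(t)\geq-\varepsilon Lg_k(t)
+\varepsilon\sum_{l\neq k}\gamma_{kl}(t)g_l(t-h).
\]
Then $g_k(s+T_\varepsilon)\geq\theta g_o(s)$ for all~$k$, where
\[
T_\varepsilon=(n-1)\bigl(h+\lceil1/\varepsilon\rceil T\bigr),\qquad
\theta=\min\{1,\delta/n\}^{n-1}\,\e^{-(n-1)L(h+2T)} .
\]
\end{lemma}

\begin{proof}
The functions $G_k(t)=\e^{\varepsilon L(t-s)}g_k(t)$ are non-decreasing for
$t\geq s$, and $\dot G_k(t)\geq\varepsilon\sum_l\gamma_{kl}(t)G_l(t-h)$.
Suppose that $G_l(s_1)\geq a$ for all $l$ in a proper subset $J$
containing~$o$, where $s_1\geq s$ and $a\geq0$. Each of the
$\lceil1/\varepsilon\rceil$ windows of length~$T$ that follow $s_1+h$ has an
arc leaving~$J$ whose weight has integral above~$\delta$. At the end of
these windows some $k\notin J$ therefore has $G_k\geq a\delta/n$. Start from
$J=\{o\}$, repeat $n-1$ times, and use
$\varepsilon T_\varepsilon\leq(n-1)(h+2T)$.
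\end{proof}

Let $\dot v_k=\varepsilon\sum_l\gamma_{kl}(t)(v_l-v_k)$ with scalar~$v_k$.
The maximum of the $v_k$ does not increase and the minimum does not decrease.
Applying the lemma with $h=0$, $L=nb$ to $\max_lv_l(s)-v_k$ and to
$v_k-\min_lv_l(s)$ gives $V(v(s+T_\varepsilon))\leq(1-\theta)V(v(s))$. Hence
\begin{equation}\label{e:moreau}
V(v(t))\leq K\e^{-\kappa\varepsilon(t-s)}V(v(s)),\qquad t\geq s,
\end{equation}
where $K,\kappa>0$ depend on the class only. Taking scalar products with unit
vectors extends~\eqref{e:moreau} to $v_k$ in a Euclidean space.

\section{SYNCHRONIZATION RESULT}
\label{s:main}

Let $E\subset\R^d$ be spanned by the real and imaginary parts of the
eigenvectors of~$A$ whose eigenvalues lie on the imaginary axis, zero
included. Generalized eigenvectors are not counted. Equivalently, $E$ is the
set of $x$ for which $\e^{At}x$ is bounded on the whole real line.

\begin{theorem}\label{t:main}
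For the systems \eqref{e:agent}--\eqref{e:z} the following are equivalent.
\begin{itemize}
\item[(a)] For every class there is a protocol that synchronizes it.
\item[(b)] For every class there are $K,\kappa>0$ and a finite-dimensional
linear time-invariant controller, common to all systems, such that
$V(x(t))\leq K\e^{-\kappa t}V(x(0))$ on every network in the class.
\item[(c)] There is one controller, common to all systems and independent
of~$n$, that synchronizes every admissible network.
\item[(d)] The following three conditions hold:
\begin{itemize}
\item[(d1)] $(A,B)$ is stabilizable;
\item[(d2)] $A$ has no eigenvalue with positive real part;
\item[(d3)] $E\cap\ker C=\{0\}$.
\end{itemize}
\end{itemize}
\end{theorem}

Some comments precede the proof. Given (d2), detectability asks that $C$ be
injective on each undamped eigenspace separately. Condition (d3) asks this
of their sum. It is automatic when $C=I$. For a single output it says that
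$(C,A)$ is detectable and that $A$ has no nonzero imaginary eigenvalue.

Three harmonic oscillators show what goes wrong without (d3). Let their
outputs be $y_k(t)=\cos(t+2\pi k/3)$. Whenever $y_k$ lies between $y_l$ and
$y_m$, put $\gamma_{kl}=|y_m-y_k|$ and $\gamma_{km}=|y_l-y_k|$, and let the
other weights vanish. Every arc is active in every period, but $z_k\equiv0$
for all~$k$. The disagreement cannot be observed.

Both (b) and (c) imply (a). We show that (d) implies (b) and (c), and then
that (a) implies (d).

\subsection{Proof of sufficiency}
\label{s:suff}

Assume (d). Choose $F$ with $A+BF$ Hurwitz, and a linear map $Q:\R^p\to E$
with $QCx=x$ for $x\in E$. The real Jordan form splits $\R^d$ into the stable
subspace of~$A$ and a number of chains. On a chain of length~$q$ the free
motion is
\[
\dot\chi_j=\mathrm{i}\omega\chi_j+\chi_{j+1},\qquad
j=1,\dots,q,\qquad\chi_{q+1}=0,
\]
with real coordinates if $\omega=0$ and complex ones otherwise. The first
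coordinates of the chains are coordinates on~$E$, and $\e^{At}$ preserves
their Euclidean norm.

Define a linear map $H_\varepsilon:\R^p\to\R^d$ as follows. The vector
$H_\varepsilon z$ has no stable component. On a chain of length~$q$, on which
$Qz$ has first coordinate~$\zeta$, its coordinates are
\[
\varepsilon^{2j-1}b_j\zeta,\qquad b_j=\binom{q-1}{j-1},\qquad j=1,\dots,q.
\]
For example, $H_\varepsilon=(\varepsilon,\varepsilon^3)'$ for a double
integrator with position output. The controller is
\begin{equation}\label{e:protocol}
\dot\eta_k=(A+BF)\eta_k-H_\varepsilon z_k,\qquad u_k=F\eta_k .
\end{equation}
The filter with matrix $A+BF$, and the variable $x_k-\eta_k$ used below, come
from~\cite{SS}. Low gain is a standard tool~\cite{Lin}, and was used
in~\cite{SSB} to dispense with communication on fixed graphs. Put
$|\eta|=\max_k|\eta_k|$ and $\cE=V(x)+|\eta|$.

\begin{proposition}\label{p:suff}
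For every class there are $c,\varepsilon_0>0$ such that, if
$0<\varepsilon\leq\varepsilon_0$, all solutions on all networks in the class
satisfy
\begin{equation}\label{e:est}
\cE(t)\leq c\,\varepsilon^{-2d}\,\e^{-\varepsilon^2(t-s)/4}\,\cE(s),
\qquad t\geq s\geq0.
\end{equation}
If instead system~$k$ uses the gain $\varepsilon_k(t)=1/\log(t+t_k)$, with an
arbitrary constant $t_k\geq\e$, then on every admissible network
\begin{equation}\label{e:univ}
\cE(t)=O\bigl(\exp(-t/(6\log^2t))\bigr).
\end{equation}
\end{proposition}

With $\eta_k(0)=0$ this gives (b) and (c). The constants $t_k$ show that
clock offsets do no harm. In both cases the inputs decay faster than any
power of~$t$, so all states approach one solution of $\dot x=Ax$.

\begin{proof}
The letter $c$ denotes constants that may depend on the class and on
$A,B,C,F,Q$, but not on $\varepsilon\leq1$. The variable $w_k=x_k-\eta_k$
satisfies $\dot w_k=Aw_k+H_\varepsilon z_k$. Let $w_k^-$ be its stable
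component and let $\chi_j$ be its coordinates on a chain. For $2\leq j\leq q$
put $r_j=\varepsilon^{-2(j-1)}\chi_j-b_j\chi_1$, and let
$r_{q+1}=b_{q+1}=0$. Then
\begin{align}
\dot\chi_1&=\mathrm{i}\omega\chi_1+\varepsilon\zeta
  +\varepsilon^2(r_2+b_2\chi_1),\label{e:chi}\\
\dot r_j&=\mathrm{i}\omega r_j+\varepsilon^2(r_{j+1}-b_jr_2)
  +\varepsilon^2(b_{j+1}-b_jb_2)\chi_1 .\label{e:r}
\end{align}
The network does not appear in~\eqref{e:r}. The map
$(r_j)\mapsto(r_{j+1}-b_jr_2)$ is a companion matrix with characteristic
polynomial $(\lambda+1)^{q-1}$. So the homogeneous part of~\eqref{e:r} has a
transition matrix bounded by $c\,\e^{-\varepsilon^2(t-s)/2}$.

For system~$k$, collect the $\chi_1$ of all chains in $\xi_k\in E$ and all
the $r_j$ in a vector~$\rho_k$. Since
$\chi_j=\varepsilon^{2(j-1)}(r_j+b_j\chi_1)$, we have $Qy_k=\xi_k+e_k$ with
\[
V(e)\leq c\varepsilon^2\bigl(V(\xi)+V(\rho)\bigr)
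+c\bigl(V(w^-)+|\eta|\bigr).
\]
Thus \eqref{e:chi} reads
\begin{equation}\label{e:xi}
\dot\xi_k=A\xi_k+\varepsilon\sum_l\gamma_{kl}(t)(\xi_l-\xi_k)+\tilde e_k,
\end{equation}
where $V(\tilde e)\leq c\varepsilon^2(V(\xi)+V(\rho))
+c\varepsilon(V(w^-)+|\eta|)$. The isometric substitution
$v_k=\e^{-At}\xi_k$ shows that \eqref{e:xi} with $\tilde e=0$
obeys~\eqref{e:moreau}. We also have $|H_\varepsilon|\leq c\varepsilon$ and
$|z_k|\leq cI$, where $I=V(\xi)+V(\rho)+V(w^-)+|\eta|$.

Fix $t\geq s$. Let $\|\xi\|$ be the supremum of
$\e^{\varepsilon^2(\tau-s)/4}V(\xi(\tau))$ over $\tau\in[s,t]$. Define
$\|\rho\|$ and $\|w^-\|$ in the same way, and $\|\eta\|$ with $|\eta|$ in
place of~$V$. For small~$\varepsilon$, variation of constants gives
\begin{align*}
\|w^-\|&\leq cI(s),\\
\|\rho\|&\leq cI(s)+c\|\xi\|,\\
\|\eta\|&\leq cI(s)
  +c\varepsilon\bigl(\|\xi\|+\|\rho\|+\|w^-\|+\|\eta\|\bigr),\\
\|\xi\|&\leq cI(s)+c\varepsilon\bigl(\|\xi\|+\|\rho\|\bigr)
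  +c\bigl(\|w^-\|+\|\eta\|\bigr).
\end{align*}
For small $\varepsilon$ the first three lines yield
$\|\eta\|\leq cI(s)+c\varepsilon\|\xi\|$. The fourth then yields
$\|\xi\|\leq cI(s)+c\varepsilon\|\xi\|$. So all four norms are at most
$cI(s)$. As $\cE\leq cI$ and $I\leq c\varepsilon^{-2d}\cE$, this
proves~\eqref{e:est}.

For the second statement, fix a class containing the network. Modulo
consensus states, the closed loop is a linear system and $\cE$ is a norm.
Let $s$ be large and put $\varepsilon=1/\log s$. On $[s,s+\sqrt s]$ we have
$|\varepsilon_k(t)-\varepsilon|\leq2/\sqrt s$. The system matrix therefore
differs by at most $c/\sqrt s$ from the one with constant gain~$\varepsilon$.
By \eqref{e:est} and Gronwall's inequality, on this interval,
\[
\cE(t)\leq c\,\varepsilon^{-2d}
\exp\bigl((c\,\varepsilon^{-2d}s^{-1/2}-\varepsilon^2/4)(t-s)\bigr)\cE(s).
\]
For large~$s$ the factor multiplying $\cE(s)$ is at most $c\log^{2d}s$
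throughout the interval, and at most $\exp(-\sqrt s/(5\log^2s))$ at its end.
Concatenating such intervals gives~\eqref{e:univ}.
\end{proof}

\begin{remark}\rm
The need for (d3) is due to directed links. If $\gamma_{kl}=\gamma_{lk}$,
Proposition~\ref{p:suff} holds with detectability in place of (d3), on taking
for $Q$ the adjoint of $C|_E$. The coupling term in~\eqref{e:xi} then
acquires the factor~$QC$, and only the bound~\eqref{e:moreau} for
$\tilde e=0$ needs a new proof. The sum $S$ of the squared deviations of the
$\xi_k$ from their mean satisfies
$\dot S=-\varepsilon\sum_{k,l}\gamma_{kl}|C(\xi_l-\xi_k)|^2$. Over a window
of length~$T$, the differences $\xi_l-\xi_k$ stay within
$c\varepsilon\sqrt S$ of their free motions. For a unit vector $v\in E$, the
function $|C\e^{At}v|^2$ is analytic and not identically zero. By weak-$*$
compactness, its integral against a weight $[0,T]\to[0,b]$ of mass at
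least~$\delta$ has a positive lower bound, uniformly in $v$ and the weight.
Hence, for small~$\varepsilon$, $S$ loses a fraction of order $\varepsilon$
in each window.
\end{remark}

\subsection{Proof of necessity}

Assume (a). If (d1) fails, there is a complex row vector $\nu\neq0$ with
$\nu B=0$, $\nu A=\lambda\nu$ and $\operatorname{Re}\lambda\geq0$. Then
$|\nu(x_1-x_2)|$ never decreases, whatever the inputs. So (d1) holds.
Condition (d2) follows from Theorem~\ref{t:rate} below, and (d3) from the
next result.

\begin{proposition}\label{p:blind}
If (d3) fails, there is an admissible network, with piecewise continuous
weights in $\{0\}\cup[\frac12,\frac32]$, that no protocol synchronizes.
\end{proposition}

\begin{proof}
Take $v\neq0$ in $E\cap\ker C$, and let $E_0$ be the span of its orbit.
Choose $s_1,\dots,s_m$ such that the vectors $v_j=\e^{-As_j}v$ form a basis
of~$E_0$. Use $2m$ systems labelled $\pm1,\dots,\pm m$. Put $v_{-j}=-v_j$ and
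$\bar y_k(t)=C\e^{At}v_k$.

Let $R:CE_0\to E_0$ be a linear right inverse of~$C$, and expand
\[
\e^{-At}R\,\bar y_k(t)=\sum_{j=1}^mc_{kj}(t)v_j .
\]
Applying $C\e^{At}$ gives $\bar y_k=\sum_jc_{kj}\bar y_j$. Since $\e^{-At}$ is
bounded on~$E$, there is $a>0$ such that $|\bar y_k(t)|\leq a$ implies
$m|c_{kj}(t)|\leq\frac12$ for all~$j$. At such times put
$\gamma_{k,\pm j}=1\pm mc_{kj}$. At other times put $\gamma_{kl}=0$ for
all~$l$. The value of $\gamma_{kk}$ plays no role. When the weights of
system~$k$ are not zero,
\[
\sum_l\gamma_{kl}(\bar y_l-\bar y_k)=2m\sum_jc_{kj}\bar y_j-2m\bar y_k=0 .
\]

The function $\bar y_{\pm j}$ is a trigonometric polynomial that vanishes
at~$s_j$. It is almost periodic and Lipschitz. Hence there are $T,\ell>0$
such that, for each~$k$, every window of length $T$ contains an interval of
length $\ell$ on which $|\bar y_k|\leq a$. So the network is admissible. Its
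weights are piecewise continuous because the $\bar y_k$ are analytic.

Adding $\e^{At}v_k$ to each $x_k$ in a closed-loop solution leaves all $z_k$,
and hence all inputs, unchanged. It therefore gives a second solution. The
two cannot both synchronize, since $\e^{At}(v_1-v_{-1})$ does not tend to
zero.
\end{proof}

This argument applies even to a central controller that knows the weights
and receives all the signals~$z_k$.

\section{A LIMIT ON THE RATE OF CONVERGENCE}
\label{s:rate}

On a fixed graph, high gain can overcome any instability of a fully measured,
stabilizable system. With time-dependent weights this is no longer so,
although the $z_k$ are measured exactly.

\begin{theorem}\label{t:rate}
Let $\sigma$ be the real part of an eigenvalue of~$A$. Let $n=2p+5$ and
$\tau>0$, and consider any protocol that is well posed on the class
\[
\cN\bigl(n,\,\tau/n^2,\,(n+1)\tau,\,3/2\bigr).
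\]
Then there are a network in this class, an initial state and $c>0$ such that
\[
|x_1(m\tau)-x_2(m\tau)|\geq c\Bigl(\frac{\e^{\sigma\tau}}{80n}\Bigr)^m,
\qquad m=0,1,2,\dots
\]
\end{theorem}

If $\sigma>0$ and $\tau>\sigma^{-1}\log(80n)$, the disagreement is unbounded.
This proves that (a) implies (d2), and completes the proof of
Theorem~\ref{t:main}. For integrators, the theorem says that no protocol
guarantees finite-time, or even superexponential, consensus under Moreau's
condition.

We maintain a set of initial states that the systems cannot tell apart.
Arguments of this type underlie data-rate theorems~\cite{NFZE} and the lower
bounds of F\"ugger, Nowak and Schwarz~\cite{FNS} for round-based consensus.
Here information is not withheld by quantization or by missing links:
the graph over each window is complete. It is hidden in the weights, by means
of affine dependences among the outputs.

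\subsection{Proof of Theorem~\ref{t:rate}}

Choose an $A$-invariant subspace $U$ of dimension $q\in\{1,2\}$ and a
Euclidean norm on $\R^d$ such that $|\e^{At}v|=\e^{\sigma t}|v|$ on~$U$. Let
$e_1,\dots,e_q$ be an orthonormal basis of~$U$. The \emph{box} with center
$a\in U^n$ and radius $\rho$ is the set of $\xi\in U^n$ with
$|\xi_l-a_l|\leq\rho$ for all~$l$.

During the slot $[m\tau,(m+1)\tau)$ only the system $k\equiv m+1\pmod n$ will
have nonzero weights. All its weights will lie in $[\frac12,\frac32]$ on a
subset $\Theta$ of the slot of measure at least $\tau/(p+2)^2$, and will
vanish elsewhere. A window of length $(n+1)\tau$ contains a full slot of every
system, and $2(p+2)^2<n^2$. So every such network is in the stated class.
The same holds if all weights are set to~$1$ after finitely many slots, which
lets us use well-posedness at each stage.

We construct nested boxes $\cB_m$ of radius $\rho_m=(80n)^{-m}$ and, for each
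$\xi\in\cB_m$, weights on $[0,m\tau)$ extending those chosen earlier. They
will have the following property: \emph{the signals $z_1,\dots,z_n$ on
$[0,m\tau)$, for the solution with $x(0)=\xi$, do not depend on
$\xi\in\cB_m$.} The inputs are then also independent of~$\xi$, so that
\begin{equation}\label{e:affine}
x_l(t;\xi)=\e^{At}\xi_l+x_l^0(t)
\end{equation}
with $x_l^0$ independent of~$\xi$. Let $\cB_0$ be any box of radius~$1$, and
suppose that $\cB_m$ has been constructed.

\emph{Step 1: keeping two systems apart.}
Shift the first component of the center of $\cB_m$ by $\pm\rho_me_1/2$. The
two resulting values of $x_1(m\tau)-x_2(m\tau)$ are at distance
$\rho_m\e^{\sigma m\tau}$, so one of them has at least half this norm. Let
$a$ be the corresponding point, and put $\rho=\rho_m/8$. The box $\cB$ with
center $a$ and radius $\rho$ is contained in~$\cB_m$, and on it
\begin{equation}\label{e:apart}
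|x_1(m\tau;\xi)-x_2(m\tau;\xi)|\geq\tfrac14\rho_m\e^{\sigma m\tau}.
\end{equation}

\emph{Step 2: choosing the active times.}
Let $k$ be the system to which the next slot belongs. For $l\neq k$ we have
$z_l=0$ in this slot. So $u_l$ and $x_l^0$ are determined on the slot before
any further choice is made. Split these $2p+4$ systems into sets $J_1,J_2$ of
size $p+2$. Any $p+2$ points of $\R^p$ are affinely dependent. Hence, for
each $t$ in the slot and each $i\leq q$, there are numbers $\alpha_l(t)$,
$l\in J_i$, with
\[
\sum_{l\in J_i}\alpha_l=0,\qquad
\sum_{l\in J_i}\alpha_l\,Cx_l(t;a)=0,\qquad
\max_{l\in J_i}\alpha_l=\max_{l\in J_i}|\alpha_l|=1 .
\]
These conditions are closed in $(t,\alpha)$, so $\alpha$ can be selected
measurably. By the pigeonhole principle there are indices $l_i\in J_i$ and a
set $\Theta$ of measure at least $\tau/(p+2)^2$ on which $\alpha_{l_i}=1$ for
all $i\leq q$.

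Obtain $a^*$ from $a$ by adding $\rho e_i/2$ to component $l_i$ for each
$i\leq q$. Let $\cB_{m+1}\subset\cB$ be the box with center $a^*$ and radius
$\rho/(10n)=\rho_{m+1}$.

\emph{Step 3: choosing the weights.}
Let $\xi=a^*+v\in\cB_{m+1}$ and $t\in\Theta$. By~\eqref{e:affine},
\[
\sum_{l\in J_i}\alpha_l\,Cx_l(t;\xi)=C\e^{At}f_i,\qquad
f_i=\frac\rho2e_i+\sum_{l\in J_i}\alpha_lv_l .
\]
For $\beta\in\R^q$ we have $|\sum_i\beta_if_i|\geq(\rho/2-\rho/10)|\beta|$.
Moreover $|\sum_{l\neq k}(v_l-v_k)|\leq\rho/5$. So the equation
\[
\sum_i\beta_if_i+\sum_{l\neq k}(v_l-v_k)=0
\]
in $U$ has a unique solution $\beta(t)$, which is measurable in~$t$ and
satisfies $|\beta|\leq\frac12$. Put $\gamma_{kl}=1+\beta_i\alpha_l$ for
$l\in J_i$, $i\leq q$. If $q=1$, put $\gamma_{kl}=1$ for $l\in J_2$.

For $\xi=a^*$ all these weights equal~$1$. Use the closed-loop solution for
$a^*$ to define $x_k^0$ on the slot, and define $x(t;\xi)$
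by~\eqref{e:affine}. Since the $\alpha_l$ sum to zero on each~$J_i$, for
$t\in\Theta$ we get
\begin{multline*}
\sum_{l\neq k}\gamma_{kl}\,C\bigl(x_l(t;\xi)-x_k(t;\xi)\bigr)\\
=\sum_{l\neq k}C\bigl(x_l(t;a^*)-x_k(t;a^*)\bigr)
+C\e^{At}\Bigl(\sum_{l\neq k}(v_l-v_k)+\sum_i\beta_if_i\Bigr),
\end{multline*}
and the last term vanishes. Thus $x(\cdot\,;\xi)$ produces the same signals
as $x(\cdot\,;a^*)$ and is driven by the same inputs. It is therefore the
closed-loop solution from~$\xi$, and the induction is complete.

The boxes have a common point. With this initial state and its weights,
\eqref{e:apart} holds for every~$m$. \qed

\begin{remark}\label{r:cont}\rm
The weights just constructed are only known to be measurable. The equivalence
of (b) and (d) is nevertheless unchanged if only continuous weights are
admitted. Indeed, averaging the weights of a network in $\cN(n,\delta,T,b)$
over $[t,t+h]$ gives, for small~$h$, continuous weights in
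$\cN(n,\delta/2,T,b)$. These converge locally in $L^1$ as $h\to0$, and the
uniform estimate in (b) passes to the limit.
\end{remark}

\section{DIRECT COUPLING}
\label{s:direct}

The gain in~\eqref{e:protocol} is either tuned to the class or slowly
decreased. Moreau's integrators need neither: $u_k=z_k$ works on every
admissible network. We now find the systems that share this property.

We begin with a scalar integrator that has arbitrary nonlinear fading memory.
On bounded continuous functions $\varphi:(-\infty,0]\to\R$ use the norm
$\|\varphi\|_\mu=\sup_{s\leq0}\e^{\mu s}|\varphi(s)|$, where $\mu>0$. Let $f$
be a real functional that vanishes on constants and has Lipschitz constant
$L$ in this norm. Write $y_{k,t}(s)=y_k(t+s)$. As in~\cite[Theorem~2]{Mo}, we
allow a transmission delay $h\geq0$:
\begin{equation}\label{e:memory}
\dot y_k(t)=f(y_{k,t})
+\sum_{l\neq k}\gamma_{kl}(t)\bigl(y_l(t-h)-y_k(t)\bigr).
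\end{equation}
Bounded continuous initial histories determine unique global solutions.

\begin{theorem}\label{t:memory}
All solutions of~\eqref{e:memory} satisfy $V(y(t))\to0$, on every admissible
network, if and only if $f$ obeys the maximum principle
\begin{equation}\label{e:mp}
\varphi(0)=\sup\varphi\ \Rightarrow\ f(\varphi)\leq0,\qquad
\varphi(0)=\inf\varphi\ \Rightarrow\ f(\varphi)\geq0 .
\end{equation}
In that case the $y_k$ have a common limit $y_\infty$, and
$|y_k(t)-y_\infty|\leq K\e^{-\kappa(t-t_0)}D$. Here $D$ is the length of the
smallest interval containing the histories at the initial time $t_0\geq0$,
and $K,\kappa>0$ depend only on $L,\mu,h$ and the class.
\end{theorem}

Inward-pointing conditions such as~\eqref{e:mp} are familiar as sufficient
conditions for convergence~\cite{HT,LFM}. The main point here is necessity.
A monotone system, for which $\varphi\leq\psi$ and $\varphi(0)=\psi(0)$ imply
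$f(\varphi)\leq f(\psi)$, satisfies~\eqref{e:mp}. For linear $f$ the two
properties coincide.

For linear systems no special form has to be assumed. We only require that
every output value can be held at rest, as befits a consensus problem.

\begin{theorem}\label{t:direct}
Let \eqref{e:agent} have $p$ inputs, let $C(\ker A)=\R^p$, and put $u_k=z_k$.
Then $V(x(t))\to0$ for all solutions on all admissible networks if and only
if the following hold:
\begin{itemize}
\item $A-BC$ is Hurwitz;
\item in some basis of $\R^p$, the matrix $G(s)=C(sI-A)^{-1}B$ is lower
triangular, and its diagonal entries satisfy
\begin{equation}\label{e:bern}
\frac1{G_{jj}(s)}=a_js+\int_0^\infty(1-\e^{-s\tau})\,m_j(\tau)\dd\tau
\end{equation}
with $a_j>0$ and with $m_j\geq0$ continuous and exponentially decaying.
\end{itemize}
In that case all states converge exponentially to a common equilibrium.
\end{theorem}

Equation~\eqref{e:bern} describes the monotone system
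\[
a_j\dot y(t)=z(t)+\int_0^\infty m_j(\tau)\bigl(y(t-\tau)-y(t)\bigr)\dd\tau,
\]
an integrator attracted by its own past. Passivity is not a substitute.
The transfer function given by
\[
\frac1{G(s)}=s+1-\frac2{s^2+2s+2}
\]
is positive real, so its minimal realization reaches consensus on every
constant admissible network. But $m(\tau)=2\e^{-\tau}\sin\tau$ changes sign.
The proof below gives a network on which consensus fails although all weights
are bounded away from zero at all times.

Both necessity proofs rest on a relay. If one system can overshoot the values
that it listens to, then many copies, overshooting in turn, can supply those
values to each other forever.

\subsection{Proof of Theorem~\ref{t:memory}}

\emph{Necessity.}
By symmetry, suppose that $\varphi(0)=\sup\varphi$ and $f(\varphi)>0$. For
large~$P$, take the continuous $P$-periodic function that equals $\varphi$ on
$[1-P,0]$ and is affine on $[0,1]$. Truncate it from above at
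$\varphi(0)-\varepsilon$, mollify it with a narrow kernel, and add
$\varepsilon\cos(2\pi t/P)$. The result $\bar y$ is smooth and periodic, and
attains its maximum $\beta$ only at the multiples of~$P$. Its history at
time~$0$ can be made arbitrarily close to $\varphi$ in $\|\cdot\|_\mu$. So we
may assume that the continuous periodic function
$\bar z(t)=\dot{\bar y}(t)-f(\bar y_t)$ is negative at~$0$. There is then
$a>0$ such that $\bar z(t)\leq-a$ whenever $\bar y(t)>\beta-2a$.

Let system $0$ have zero weights and a constant output $\alpha<\min\bar y$.
For $k=1,\dots,N$ put $y_k(t)=\bar y(t+kP/N)$, with $N$ so large that at every
time at least two of these outputs are at least $\beta-a$. We obtain a
solution of~\eqref{e:memory} if the coupling term of system~$k$ equals
$\bar z(t+kP/N)$.

If $y_k(t)>\beta-2a$, this is achieved with the single weight
\[
\gamma_{k0}=\frac{\bar z(t+kP/N)}{\alpha-y_k(t)}\geq\frac a{\beta-\alpha}.
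\]
Otherwise take the first $l\neq k$ with $y_l(t-h)\geq\beta-a$. Then
$y_l(t-h)-y_k(t)\geq a$, while $\alpha-y_k(t)$ is negative and bounded away
from zero. So bounded measurable weights $\gamma_{k0}\geq1$ and
$\gamma_{kl}\geq0$ give the required value. The network is admissible with
root~$0$, and $V(y(t))\geq\min\bar y-\alpha>0$.

\emph{Sufficiency.}
Comparing $\varphi$ with $\min\{\varphi,\varphi(0)\}$, we get
from~\eqref{e:mp}
\begin{equation}\label{e:fbound}
f(\varphi)\leq L\sup_{s\leq0}\e^{\mu s}\bigl(\varphi(s)-\varphi(0)\bigr)^+ .
\end{equation}
We first bound the effect of the past. Suppose that, for some $s_0\geq t_0$,
$\beta$ and $e\geq0$, we have $\e^{-\mu(s_0-s)}(y_k(s)-\beta)\leq e$ for all
$k$ and all $s\leq s_0$. Let $M(t)$ be the maximum of all outputs over
$[s_0,t]$. At almost every time with $\dot M>0$, some $k$ has $y_k=M$ and
$\dot y_k=\dot M$. Only values taken before $s_0$ can then contribute
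positively to \eqref{e:fbound} or to the coupling term. Hence
\begin{equation}\label{e:past}
\dot M\leq L_1\e^{-\mu(t-s_0)}\bigl((\beta-M)^++e\bigr),\qquad
L_1=L+nb\,\e^{\mu h}.
\end{equation}
With $s_0=t_0$ and $e=0$, this inequality and its mirror image show that the
outputs never leave the interval containing the initial histories.

Let $T_1$ and $\theta$ be the constants of Lemma~\ref{l:spread} for
$\varepsilon=1$, with $L+nb$ in place of~$L$. Put
$\vartheta=\theta\e^{-L_1/\mu}$. Choose $\Delta\geq2(T_1+h)$ with
$2\e^{-\mu\Delta/2}\leq\vartheta/4$. Put $t_j=t_0+j\Delta$ for $j\geq0$, and
$t_{-1}=-\infty$. Let $[\alpha_j,\beta_j]$ be the smallest closed interval
containing all outputs from time $t_j$ on. Let $D_j$ be its length, so that
$D_{-1}=D$. For $j\geq0$ define
\[
e_j=\max_{-1\leq i<j}\e^{-\mu\Delta(j-i-1/2)}D_i .
\]
If $t\geq t_j+\Delta/2$ and $s\leq t$, then
$\e^{-\mu(t-s)}(y_k(s)-\beta_j)\leq e_j$. By~\eqref{e:fbound}, the functions
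$g_k=\beta_j+e_j-y_k$ therefore satisfy $f(y_{k,t})\leq Lg_k(t)$ for
such~$t$. They are non-negative after~$t_j$. So Lemma~\ref{l:spread} applies
from the time $t^*=t_{j+1}-T_1$, and gives $g_k(t_{j+1})\geq\theta g_o(t^*)$
for all~$k$. Integrating~\eqref{e:past} with $s_0=t_{j+1}$, $\beta=\beta_j$
and $e=e_j$, we find
\[
\beta_j+e_j-\beta_{j+1}\geq\vartheta\bigl(\beta_j-y_o(t^*)\bigr).
\]
In the same way,
$\alpha_{j+1}-\alpha_j+e_j\geq\vartheta(y_o(t^*)-\alpha_j)$. Adding the two
gives
\[
D_{j+1}\leq(1-\vartheta)D_j+2e_j .
\]
Put $\lambda=1-\vartheta/2\geq\frac12$. The bound $D_i\leq\lambda^iD$ holds
for $i=-1,0$. If it holds for all $i\leq j$, then
\[
e_j\leq\lambda^jD\max_{i\geq1}\bigl(2\e^{-\mu\Delta/2}\bigr)^i
\leq\tfrac14\vartheta\lambda^jD,
\]
and so it holds for $j+1$. The nested intervals $[\alpha_j,\beta_j]$ thus
shrink to a point at the asserted rate. \qed

\subsection{Proof of Theorem~\ref{t:direct}}

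\emph{Necessity.}
Fix $\lambda>0$. Two systems joined by one arc of constant weight $\lambda$
must synchronize, so $A-\lambda BC$ is Hurwitz. Under the input
$\lambda(r-y)$, the impulse response from the reference $r$ to $y$ is
\[
W(\tau)=\lambda C\e^{(A-\lambda BC)\tau}B .
\]
Every constant $r=y$ is realized at an equilibrium, so
$\int_0^\infty W=I$.

Let $U\neq\{0\}$ be a subspace of $\R^p$ invariant under all $W(\tau)$, and
let $W_U$ be the restriction of~$W$ to it. \emph{We claim that there is a unit
vector $\nu\in U$ such that every $W_U(\tau)'\nu$ is a non-negative multiple
of~$\nu$.}

Suppose not. Since $\int W_U'\nu=\nu$, the triangle inequality is strict:
$\int|W_U'\nu|>1$ for every unit $\nu\in U$. For each such $\nu$ there is
thus a continuous, compactly supported reference~$r$, with values in the unit
ball of~$U$, whose response
$y(t)=\int_0^\infty W(\tau)r(t-\tau)\dd\tau$ has $\nu'y(0)>1$. By
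compactness there are $a>0$ and finitely many such references with the
property that, for every unit $\nu\in U$, one of them gives
$\nu'y(0)\geq1+3a$. Repeat each of them periodically, with a common
period~$P$. For large $P$ the periodic responses have the same property with
$1+2a$.

Now take one system for each of these periodic motions and each of the time
shifts $P/N,2P/N,\dots,P$. Let $n$ be the total number of systems, and denote
their references and outputs by $r_k$ and $y_k$. All outputs lie in~$U$. For
large $N$ we have $\max_l\nu'y_l(t)\geq1+a$ for all $t$ and all unit
$\nu\in U$. So the convex hull of the outputs always contains the ball of
radius $1+a$ in~$U$. For a small fixed $\varepsilon>0$ we can write
\[
r_k(t)=\frac\varepsilon n\sum_ly_l(t)+(1-\varepsilon)\tilde r_k(t)
\]
with $\tilde r_k(t)$ in that ball. Hence $r_k=\sum_l\pi_{kl}y_l$ with
measurable coefficients $\pi_{kl}(t)\geq\varepsilon/n$ that sum to one. The
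weights $\gamma_{kl}=\lambda\pi_{kl}$ are admissible and give
$z_k=\lambda(r_k-y_k)$. The periodic motions therefore form a solution that
does not synchronize. This proves the claim.

With $\nu$ as in the claim, $U\cap\nu^\perp$ is again invariant. Starting from
$U=\R^p$, we obtain a basis in which $W(\tau)$ is lower triangular with
non-negative diagonal. The Laplace transform of $W$ is
$I-(I+\lambda G)^{-1}$, so $G$ is lower triangular in the same basis. The
basis may depend on~$\lambda$. The diagonal entries of $G$ do not, up to
order, because they are its eigenvalues over the field of rational functions.
They are nonzero since $\int W_{jj}=1$. If $\psi$ is the reciprocal of one of
them, then for every $\lambda>0$ there is $j$ with
\[
\frac{\lambda\psi(s)}{\lambda+\psi(s)}
=\int_0^\infty(1-\e^{-s\tau})\,\lambda W_{jj}(\tau)\dd\tau,\qquad s>0 .
\]
The right side lies in $(0,\lambda)$, so $\psi(s)$ is finite and positive.
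The left side tends to $\psi(s)$ as $\lambda\to\infty$.

Recall that a Bernstein function is a function of the form
\[
c+as+\int_{(0,\infty)}(1-\e^{-s\tau})\,m(\mathrm{d}\tau),
\]
with $c,a\geq0$ and a positive measure $m$ that integrates $\min\{1,\tau\}$.
A finite pointwise limit on $(0,\infty)$ of Bernstein functions is a
Bernstein function~\cite[Chapter~3]{SSV}. So $\psi$ has this form. Here $c=0$
because $\psi(0+)=0$. Also $a=\lim_{s\to\infty}\psi(s)/s>0$, because $1/\psi$
is strictly proper. Finally, $\mathrm{d}\psi/\mathrm{d}s-a$ is a strictly
proper rational function and is the Laplace transform of
$\tau\,m(\mathrm{d}\tau)$. By partial fractions, $m$ has a density that is an
exponential polynomial. Being integrable at infinity, this density decays
exponentially. This is~\eqref{e:bern}.

\emph{Sufficiency.}
Work in the given basis. The matrix $\Lambda=CB=\lim_{s\to\infty}sG(s)$ is
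lower triangular with diagonal $1/a_j$, hence invertible. So
$\R^d=\operatorname{im}B\oplus\ker C$, and in suitable coordinates each
system reads
\[
\dot y=A_{11}y+A_{12}w+\Lambda z,\qquad\dot w=A_{21}y+A_{22}w .
\]
Consequently
\begin{align*}
\Lambda G(s)^{-1}&=sI-A_{11}-A_{12}(sI-A_{22})^{-1}A_{21},\\
\det(sI-A+BC)&=\det\Lambda\,\det(sI-A_{22})\prod_j\bigl(1+1/G_{jj}(s)\bigr).
\end{align*}
In the closed right half-plane the product has no pole and the left side of
the second identity has no zero. So $A_{22}$ is Hurwitz. The first identity
shows that $M(\tau)=A_{12}\e^{A_{22}\tau}A_{21}$ is lower triangular with
diagonal $m_j/a_j$. The assumption $C(\ker A)=\R^p$ gives
$A_{11}=-\int_0^\infty M$. Extending the outputs by zero to negative times,
we obtain
\[
\dot y_k(t)=\Lambda z_k(t)
+\int_0^\infty M(\tau)\bigl(y_k(t-\tau)-y_k(t)\bigr)\dd\tau
+A_{12}\e^{A_{22}t}w_k(0).
\]

Suppose that the first $j-1$ components of the outputs converge exponentially
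to common constants. The $j$th components then satisfy~\eqref{e:memory} with
$h=0$, weights $\gamma_{kl}/a_j$, a linear $f$ obeying~\eqref{e:mp}, and an
additional forcing term that decays exponentially. Let $\Phi(t,s)$ be the
fundamental matrix of the unforced equation, corresponding to histories that
vanish before time~$s$. Approximate these histories by continuous ones and
apply Theorem~\ref{t:memory}. This gives
$|\Phi(t,s)-\Phi_\infty(s)|\leq K\e^{-\kappa(t-s)}$, where $\Phi_\infty(s)$ is
bounded and has identical rows. By variation of constants, the $j$th
components converge exponentially to a common constant as well. By induction
so do the outputs, and then so do the~$w_k$. \qed

\section{CONCLUSION}

For linear time-invariant systems, the question that closes~\cite{Mo} now has
an answer in both of its natural readings. If a controller may be added, the
connectivity condition suffices exactly under (d1)--(d3). If none may be
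added, it yields consensus exactly for the cascades of monotone scalar
systems described in Theorem~\ref{t:direct}.

Our impossibility results concern protocols that receive the
sum~\eqref{e:z}, and Theorem~\ref{t:rate} uses the fact that the protocol is
deterministic. We do not know whether (d2) can be dropped when each neighbor
is measured separately, or when the systems may randomize. A counterpart of
Theorem~\ref{t:main} for general nonlinear systems also remains to be found.

\begin{thebibliography}{99}

\bibitem{JLM}
A.~Jadbabaie, J.~Lin, and A.~S. Morse, ``Coordination of groups of mobile
autonomous agents using nearest neighbor rules,'' \emph{IEEE Trans.\
Automat.\ Control}, vol.~48, pp. 988--1001, 2003.

\bibitem{LBF}
Z.~Lin, M.~Broucke, and B.~Francis, ``Local control strategies for groups of
mobile autonomous agents,'' \emph{IEEE Trans.\ Automat.\ Control}, vol.~49,
pp. 622--629, 2004.

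\bibitem{Mo}
L.~Moreau, ``Stability of continuous-time distributed consensus
algorithms,'' arXiv preprint, Sept. 2004; see also \emph{Proceedings of the
43rd IEEE Conference on Decision and Control}, 2004.

\bibitem{SS}
L.~Scardovi and R.~Sepulchre, ``Synchronization in networks of identical
linear systems,'' \emph{Automatica}, vol.~45, pp. 2557--2562, 2009. Section
numbers refer to arXiv:0805.3456.

\bibitem{SSB}
J.~H. Seo, H.~Shim, and J.~Back, ``Consensus of high-order linear systems
using dynamic output feedback compensator: Low gain approach,''
\emph{Automatica}, vol.~45, pp. 2659--2664, 2009.

\bibitem{KSBS}
H.~Kim, H.~Shim, J.~Back, and J.~H. Seo, ``Consensus of output-coupled linear
multi-agent systems under fast switching network: Averaging approach,''
\emph{Automatica}, vol.~49, pp. 267--272, 2013.

\bibitem{YGS}
T.~Yang, H.~F. Grip, A.~Saberi, \emph{et al.}, ``Synchronization in
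time-varying networks of non-introspective agents without exchange of
controller states,'' in \emph{Proceedings of the American Control
Conference}, 2014.

\bibitem{SH}
Y.~Su and J.~Huang, ``Stability of a class of linear switching systems with
applications to two consensus problems,'' \emph{IEEE Trans.\ Automat.\
Control}, vol.~57, pp. 1420--1430, 2012.

\bibitem{QMYW}
J.~Qin, Q.~Ma, X.~Yu, and L.~Wang, ``On synchronization of dynamical systems
over directed switching topologies: An algebraic and geometric
perspective,'' arXiv:1807.07840, 2018.

\bibitem{CLH}
Y.~Chen, T.~Liu, and J.~Huang, ``Leader-following consensus over jointly
connected switching networks is achievable for exponentially unstable linear
systems,'' arXiv:2602.07975, 2026.

\bibitem{Lin}
Z.~Lin, \emph{Low Gain Feedback}. London: Springer, 1999.

\bibitem{NFZE}
G.~N. Nair, F.~Fagnani, S.~Zampieri, and R.~J. Evans, ``Feedback control
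under data rate constraints: An overview,'' \emph{Proc.\ IEEE}, vol.~95,
pp. 108--137, 2007.

\bibitem{FNS}
M.~F\"ugger, T.~Nowak, and M.~Schwarz, ``Tight bounds for asymptotic and
approximate consensus,'' \emph{J.~ACM}, vol.~68, no.~6, 2021.

\bibitem{HT}
J.~R. Haddock and J.~Terj\'eki, ``Liapunov--Razumikhin functions and an
invariance principle for functional differential equations,''
\emph{J.~Differential Equations}, vol.~48, pp. 95--122, 1983.

\bibitem{LFM}
Z.~Lin, B.~Francis, and M.~Maggiore, ``State agreement for continuous-time
coupled nonlinear systems,'' \emph{SIAM J.\ Control Optim.}, vol.~46,
pp. 288--307, 2007.

\bibitem{SSV}
R.~L. Schilling, R.~Song, and Z.~Vondra\v{c}ek, \emph{Bernstein Functions:
Theory and Applications}, 2nd~ed. Berlin: De Gruyter, 2012.

\end{thebibliography}

\end{document}
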